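\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremintr}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{expos}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title{\bf Noether's problem for finite connected group schemes\\ in arbitrary characteristic}
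\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that over every field of characteristic $2$ there is a finite connected group scheme whose classifying space is not retract rational. This settles the characteristic not covered by the recent counterexamples of Erol and Valloni. In every odd characteristic we also answer their question of which Brauer symbols $\beta(a_i\,da_j)$ have to vanish in order to make the form $da_1\wedge\dots\wedge da_n$ unramified. The answer is a Tutte-type condition on the graph of vanishing symbols.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be an affine group scheme of finite type over a field $k$ and let $U$ be a generically free representation of $G$. The stable birational type of $U/G$ depends only on $G$ and is denoted by $BG$. Noether's problem asks how close $BG$ is to being rational. For finite groups over $\mathbb{C}$, Saltman \cite{Sa84} showed that $BG$ need not even be retract rational, and Bogomolov \cite{Bo87} expressed his obstruction, the unramified Brauer group, in terms of group cohomology.

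Merkurjev \cite[Introduction]{Me17} asked whether retract rationality can fail over an algebraically closed field for a connected, possibly non-smooth, group. In characteristic $p>0$ the question is already nontrivial for finite group schemes. Scavia found finite connected counterexamples over non-closed fields, and Otabe proved retract rationality for several families over closed ones (see \cite[Section~1]{EV26} for references). The first finite connected counterexamples over algebraically closed fields are due to Erol and Valloni \cite{EV26}. Their obstruction, in the spirit of Koll\'ar \cite{Ko95}, is an unramified differential form.

More precisely, let $\beta\colon\Omega^1_K\to\Br(K)$, $\beta(a\,db)=[ab,b)$, be the differential symbol of a function field $K$. Suppose that $a_1,\dots,a_n\in K$ are $p$-independent and that $\beta(a_i\,da_j)=0$ for all $i<j$. By \cite[Theorem~1.1 and Remark~3.3]{EV26}, the form $da_1\wedge\dots\wedge da_n$ is unramified as soon as
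\begin{equation}\label{eq:EV}
p(n-2)>2(n-1). \tag{*}
\end{equation}
Such elements exist on the classifying space of a central extension of $\alpha_p^n$ by a power of $\mu_p$. This yields counterexamples for all odd $p$, but inequality~\eqref{eq:EV} has no solutions for $p=2$. Erol and Valloni further ask which pairs $(i,j)$ suffice to make the form unramified, and what the minimal number of pairs is \cite[Remark~4.7]{EV26}. We treat characteristic $2$ and answer both questions.

Let $\Gamma$ be a graph on the vertices $1,\dots,n$ with the set of edges $E$. We call $\Gamma$ \textit{sufficient} if, for $p$-independent elements $a_i$ of any function field, the vanishing of $\beta(a_i\,da_j)$ for all $\{i,j\}\in E$ implies that $da_1\wedge\dots\wedge da_n$ is unramified. The construction of \cite{EV26}, applied to the edges of $\Gamma$ only, gives a central extension
\[
1\to\mu_p^E\to G_\Gamma\to\alpha_p^n\to1
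\]
over $\FF_p$ (Definition~\ref{def:group}). For a set of vertices $T$ we write $d_0(T)$ and $d_1(T)$ for the numbers of vertices of degree $0$ and $1$ in $\Gamma-T$, and $\tau(T)$ for the number of connected components of $\Gamma-T$ that are triangles. Our results are as follows.

\begin{theoremintr}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\Gamma$ be a graph with $n\ge1$ vertices.
\begin{enumerate}
\item If $p=2$, then the complete graph $\mathrm{K}_n$ is sufficient if and only if $n\ge5$.

\item If $p$ is odd, then $\Gamma$ is sufficient if and only if it satisfies all the conditions given for $p$ in the following table.
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{l|l|l}
$p$ & conditions on $\Gamma$ & condition for every $T\neq\emptyset$\\
\hline
$\ge5$ & all vertices have degree $\ge2$ & $p\,d_0(T)+d_1(T)<p\,|T|$\\
\hline
$3$ & all vertices have degree $\ge2$ & $3\,d_0(T)+d_1(T)+\tau(T)<3\,|T|$\\
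 & all components have $\ge5$ vertices & \\
 & no triangle contains two vertices of degree $2$ &
\end{tabular}
\end{center}

\item If $p\ge5$, then the least number of edges of a sufficient graph with $n$ vertices is $n$ for $n=3$ and for $n\ge5$, and it is $6$ for $n=4$. For $n\le2$ no graph is sufficient.

\item If $\Gamma$ has a sufficient subgraph, then $BG_\Gamma$ is not separably unirational, hence not retract rational. This applies when $p=2$ and $\Gamma$ contains $\mathrm{K}_5$, when $p=3$ and $\Gamma$ contains an odd cycle of length at least $5$, and when $p\ge5$ and $\Gamma$ is not bipartite.
\end{enumerate}
\end{theoremintr}
\noindent
Retract rationality is preserved by field extensions. Hence over every field of characteristic $2$ Noether's problem has a negative answer for the group scheme $G_{\mathrm{K}_5}$, which has height one and order $2^{15}$.

The case of complete graphs satisfying~\eqref{eq:EV} is the result of \cite{EV26}. We also take from there the logarithmic filtration and the basic estimate for a split symbol, which are recalled in Appendix~\ref{sec:appendix}. Two questions are left open: the classification of all sufficient graphs in characteristic $2$, and the retract rationality of $BG_\Gamma$ when $\Gamma$ has no sufficient subgraph. The four parts of Theorem~\ref{thm:main} are proved in Theorems~\ref{thm:two} and~\ref{thm:two_sharp}, Theorems~\ref{thm:odd} and~\ref{thm:odd_sharp}, Corollary~\ref{cor:min}, and Theorem~\ref{thm:noether} respectively.

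\medskip
\textbf{Outline of the proof.} Fix a divisorial valuation and let $m_i$ be the logarithmic pole order of $da_i$. We have to bound the pole order of $\omega=da_1\wedge\dots\wedge da_n$.

\textbf{Case (1)}, $p$ is odd. The vanishing of $\beta(a_i\,da_j)$ forces $\dlog a_i$ and $\dlog a_j$ to be proportional up to order $(1-\frac1p)(m_i+m_j)$. These gains add up along any forest in $\Gamma$ (Proposition~\ref{prop:forest}). They outweigh the loss $\sum m_i$ provided that $\Gamma$ has a fractional perfect matching in the interior of its forest polytope scaled by $1-\frac1p$. We derive the existence of such a matching from the conditions in the table (Proposition~\ref{prop:matching}).

\textbf{Case (2)}, $p=2$. Here the forest estimate is too weak for every graph. We single out an element $b=a_1$ with the worst pole and solve the equations $\beta(a_j\,db)=0$ exactly, writing $a_j=z_j^2b+z_j$ modulo squares. In terms of $y_j=z_j^2+z_j$ the remaining symbols become $\beta(y_iy_j\,db+z_i\,dz_j)$ (Lemma~\ref{lem:identity_two}). Estimating these new symbols gives an additional gain of $m_1/2$ in each of $n-2$ directions.

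\textbf{Necessity.} In all the excluded cases we write down elements $a_i$ in an extension of $k(x_1,\dots,x_n)$ that is \'etale along a toric divisor. They split the required symbols, while $\omega=\pm dx_1\wedge\dots\wedge dx_n$ has a pole along that divisor.

\medskip
\textbf{Notation.} The following conventions are in force everywhere below.
\begin{itemize}\itemsep0pt
\item The field $k$ is algebraically closed of characteristic $p>0$. A \textit{function field} is a finitely generated extension of $k$.
\item A \textit{graph} is finite, has at least one vertex, and has no loops or multiple edges.
\item Unramified forms, geometric valuation rings and the symbol $\beta$ are recalled in Appendix~\ref{sec:appendix}.
\end{itemize}

\begin{tabular}{l|l}
$\Omega^j_K$, $\Omega^j_R$ & modules of $j$-forms over $k$\\
$v(\eta)$ & logarithmic order of a form $\eta$, see~\ref{expos:log}\\
$\gamma$ & the number $1-\frac1p$\\
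$\Gamma-T$ & the graph obtained by deleting the vertices in $T$\\
$E(S)$ & the set of edges with both ends in $S$\\
$m_e$ & $m_i+m_j$, for $m\in\RR^n$ and an edge $e=\{i,j\}$\\
$x^+$ & $\max(x,0)$\\
$\one$ & the vector $(1,\dots,1)\in\RR^n$
\end{tabular}

\section{Unramified forms arising from split symbols}

This part contains the positive results on sufficiency. After some identities for the symbol $\beta$, we treat the odd primes and then the prime $2$.

\subsection{Families of split symbols}

Here we fix the terminology and compute the symbol of two elements that pair trivially with a third one, in characteristics $2$ and $3$.

\begin{definition}\label{def:family}
Let $\Gamma$ be a graph on $1,\dots,n$. A \textit{$\Gamma$-family} in a function field $K$ is a tuple $a=(a_1,\dots,a_n)\in K^n$ such that
\[
\omega(a):=da_1\wedge\dots\wedge da_n\neq0
\]
and $\beta(a_i\,da_j)=0$ for every edge $\{i,j\}$. The last condition is symmetric in $i$ and $j$, because $\beta$ kills $d(a_ia_j)$. The graph $\Gamma$ is \textit{sufficient} if $\omega(a)$ is unramified for every $\Gamma$-family in every function field.

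Adding $p$-th powers to the $a_i$ changes neither the forms $da_i$ nor the symbols $\beta(a_i\,da_j)$. Given a geometric valuation ring of $K$, we may therefore arrange by Lemma~\ref{lem:normalize} that $v(a_i)=v(da_i)$ for all $i$. Such a family is called \textit{normalized}.
\end{definition}

\begin{lemma}\label{lem:trivial}
For $b\in K^\times$ and $z\in K$ one has
\[
\beta(z^pb^i\,db)=0\quad\text{for }0\le i\le p-2,\qquad \beta(z^pb^{p-1}\,db)=\beta(z\,db).
\]
\end{lemma}
\begin{proof}
The first forms are exact, and $(z^pb^{p-1}-z)\,db=((zb)^p-zb)\dlog b$. Both lie in the kernel of $\beta$ by~\ref{expos:symbol}.
\end{proof}

\begin{lemma}\label{lem:identity_two}
Let $p=2$ and $b\in K\setminus K^2$.
\begin{enumerate}
\item For $a\in K$ one has $\beta(a\,db)=0$ if and only if $a\in z^2b+z+K^2$ for some $z\in K$.
\item Let $a=z^2b+z$ and $a'=z'^2b+z'$, and put $y=z^2+z$, $y'=z'^2+z'$. Then
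\[
\beta(a\,da')=\beta(yy'\,db+z\,dz').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The ``if'' part is Lemma~\ref{lem:trivial}. Conversely, by~\ref{expos:Weyl} the class $\beta(a\,db)$ is represented by the quaternion algebra with generators $X,D$ and relations $X^2=a$, $D^2=b$, $XD+DX=1$. Its elements of reduced trace zero are spanned by $1,X,D$. If the algebra is split, then it has a nonzero element of square zero. This element has trace zero, so it is of the form $uX+zD+w$ with
\[
u^2a+uz+z^2b+w^2=0.
\]
Since $b$ is not a square, $u\ne0$, and we may rescale so that $u=1$.

(2) We have
\[
a\,da'=(z^2b+z)(z'^2\,db+dz')=z^2z'^2b\,db+b\,d(z^2z')+zz'^2\,db+z\,dz'.
\]
Modulo $\ker\beta$, the first summand equals $zz'\,db$ by Lemma~\ref{lem:trivial}, and the second one equals $z^2z'\,db$. It remains to note that $zz'+z^2z'+zz'^2=yy'+(zz')^2$ and that $(zz')^2db$ is exact.
\end{proof}

\begin{lemma}\label{lem:identity_three}
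Let $p=3$ and $b\in K^\times$. Suppose that $z,c,z',c'\in K$ satisfy $c^3-c=bz^3$ and $c'^3-c'=bz'^3$, and put
\[
a=z^3b^2+c^3b-z,\qquad a'=z'^3b^2+c'^3b-z'.
\]
Then $da=c\,db-dz$, $\beta(a\,db)=0$ and $\beta(a\,da')=\beta(z\,dz')$.
\end{lemma}
\begin{proof}
Put $A=a+z$ and $A'=a'+z'$. Then $dA=(c^3-z^3b)\,db=c\,db$, which is the first claim, and likewise $dA'=c'\,db$. The second claim follows from Lemma~\ref{lem:trivial}. By the same lemma, modulo $\ker\beta$ we have
\[
A\,dA'=\bigl((cc')^3b+(zc'-cz')^3b^2-(zz'b)^3\bigr)\,db\equiv(zc'-cz')\,db.
\]
Since $-A\,dz'\equiv z'\,dA$, we obtain
\[
a\,da'\equiv A\,dA'+z'\,dA-z\,dA'+z\,dz'\equiv z\,dz'. \qedhere
\]
\end{proof}

\subsection{The estimate along a forest}

We bound the order of $\omega(a)$ using an arbitrary forest in $\Gamma$. The proof of \cite[Theorem~1.1]{EV26} uses an estimate of this kind for a star.

\begin{lemma}\label{lem:transversal}
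Let $\lambda,\mu\in\Omega^1_K$ with $v(\lambda)=0$. Then $\mu=u\lambda+\nu$ for some $u\in K$ and $\nu\in\Omega^1_K$ with $v(\nu)=v(\lambda\wedge\mu)$.
\end{lemma}
\begin{proof}
Since $v(\lambda)=0$, the form $\lambda$ is part of an $R$-basis of the lattice of forms of nonnegative order. Take for $\nu$ the component of $\mu$ in the span of the other basis vectors.
\end{proof}

\begin{proposition}\label{prop:forest}
Let $a$ be a normalized $\Gamma$-family and put $m_i=-v(a_i)$. Let $\Phi\subseteq E$ be a forest with $m_e>0$ for all $e\in\Phi$. Then
\[
v(\omega(a))\ge-\sum_{i=1}^n m_i+\gamma\sum_{e\in\Phi}m_e .
\]
\end{proposition}
\begin{proof}
Put $\lambda_i=\dlog a_i$, so that $v(\lambda_i)=0$. For $e=\{i,j\}\in\Phi$ the form $a_i\,da_j$ has order $-m_e$ and lies in $\ker\beta$. Lemma~\ref{lem:Cartier} gives $v(da_i\wedge da_j)\ge-m_e/p$, that is,
\[
v(\lambda_i\wedge\lambda_j)\ge\gamma m_e .
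\]
Choose a root in every tree of $\Phi$. For a vertex $j$ with parent $i$, use Lemma~\ref{lem:transversal} to write $\lambda_j=u_j\lambda_i+\nu_j$ with $v(\nu_j)\ge\gamma(m_i+m_j)$. For all other vertices put $\nu_j=\lambda_j$. If parents are listed before their children, the passage from $(\lambda_j)$ to $(\nu_j)$ is unitriangular. Hence $\omega(a)=a_1\cdots a_n\,\nu_1\wedge\dots\wedge\nu_n$, and the bound follows.
\end{proof}

\begin{remark}
For $p=2$ and $m=\one$ the right-hand side equals $-n+|\Phi|$, which is negative for every forest.
\end{remark}

\subsection{Fractional matchings}

This section is purely combinatorial. We assume throughout that $p$ is odd and that $\Gamma$ satisfies the conditions of Theorem~\ref{thm:main}.(2), and we show that every nonzero $m$ admits a forest for which the bound of Proposition~\ref{prop:forest} is positive.

For $\xi\in\RR^E$ and $E'\subseteq E$ put $\xi(E')=\sum_{e\in E'}\xi_e$. For a triangle $\Delta$ we write $\xi(\Delta)$ for the sum over its edges. Define $\partial\colon\RR^E\to\RR^n$ by $(\partial\xi)_i=\sum_{e\ni i}\xi_e$, so that $\langle\partial\xi,m\rangle=\sum_e\xi_em_e$.

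\begin{lemma}\label{lem:Hall}
Let $\mc{T}$ be a set of pairwise vertex-disjoint triangles of $\Gamma$, with $\mc{T}=\emptyset$ if $p\ge5$. Then $\partial$ is surjective, and there is $\xi\in\RR^E$ such that
\[
\partial\xi=\one,\qquad 0<\xi_e<\gamma\ \text{ for } e\in E,\qquad \xi(\Delta)<2\gamma\ \text{ for }\Delta\in\mc{T}.
\]
\end{lemma}
\begin{proof}
Let $P\subseteq\RR^E$ be the full-dimensional polytope given by $0\le\xi_e\le\gamma$ and by $\xi(\Delta)\le2\gamma$ for $\Delta\in\mc{T}$. For $m\in\RR^n$ put
\[
h(m):=\langle\one,m\rangle-\max_{\xi\in P}\langle\partial\xi,m\rangle
=\sum_i m_i-\gamma\sum_{e\in E}m_e^++\gamma\sum_{\Delta\in\mc{T}}\min_{e\subset\Delta}m_e^+ .
\]
It is enough to show that $h(m)<0$ for all $m\ne0$. Indeed, then $\one$ is an interior point of $\partial P$, so $\partial$ is surjective, and the interior of $\partial P$ is the image of the interior of $P$ \cite[Theorem~6.6]{Ro70}.

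For $s\ge0$ let $m^{(s)}\in\{0,\pm1\}^n$ be obtained by applying to each coordinate of $m$ the function that equals $1$ on $(s,\infty)$, $-1$ on $(-\infty,-s)$, and $0$ elsewhere. Then $m=\int_0^\infty m^{(s)}ds$. This function is odd and nondecreasing. Thus $m_e\ge0$ implies $m^{(s)}_e\ge0$, and $m_e\le0$ implies $m^{(s)}_e\le0$. Moreover, in a triangle the edge opposite to a vertex with the largest $m_i$ minimizes $m_e$ and all the $m_e^{(s)}$ simultaneously. Therefore $h(m)=\int_0^\infty h(m^{(s)})\,ds$, and we may assume that $m\in\{0,\pm1\}^n$.

Let $S$ and $T$ be the sets on which $m$ equals $1$ and $-1$, and let $\deg'$ be the degree in $\Gamma-T$. For $j=2,3$ let $\mc{T}_j$ consist of the triangles in $\mc{T}$ that avoid $T$ and have exactly $j$ vertices in $S$. Then
\[
p\,h(m)=-p\,|T|+\sum_{i\in S}\bigl(p-(p-1)\deg' i\bigr)+(p-1)\bigl(|\mc{T}_2|+2|\mc{T}_3|\bigr).
\]
A vertex of $S$ contributes $p$ if $\deg' i=0$, contributes $1$ if $\deg' i=1$, and contributes a negative number otherwise. For $p=3$ we group each triangle of $\mc{T}_2\cup\mc{T}_3$ with its vertices lying in $S$.
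\begin{itemize}\itemsep0pt
\item A group from $\mc{T}_2$ contributes $0$ if both its vertices in $S$ have $\deg'=2$, and a negative number otherwise.
\item A group from $\mc{T}_3$ contributes $1$ if the triangle is a component of $\Gamma-T$, and a negative number otherwise.
\end{itemize}
If $T\neq\emptyset$, then $h(m)<0$ by the last column of the table. If $T=\emptyset$, then $S\ne\emptyset$, and by the middle column every contribution is negative.
\end{proof}

\begin{proposition}\label{prop:matching}
There is $\xi\in\RR^E$ such that $\partial\xi=\one$ and
\begin{equation}\label{eq:interior}
\xi_e>0\ \text{ for all }e\in E,\qquad \xi(E(S))<\gamma(|S|-1)\ \text{ for all $S$ with $|S|\ge2$}.
\end{equation}
\end{proposition}
\begin{proof}
Every $\xi\ge0$ with $\partial\xi=\one$ satisfies $\xi(E(S))\le|S|/2$. This is less than $\gamma(|S|-1)$ if $p\ge5$ and $|S|\ge3$, and also if $p=3$ and $|S|\ge5$. So for $p\ge5$ the vector given by Lemma~\ref{lem:Hall} has the required properties.

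Let $p=3$. The set $Q=\{\xi\ge0\mid\partial\xi=\one\}$ is compact, and it is nonempty by Lemma~\ref{lem:Hall}. Let $\ell(\xi)$ be the maximum of the ratios $\xi_e/\gamma$ and $\xi(\Delta)/2\gamma$ over all edges and all triangles of $\Gamma$, and let $\xi\in Q$ minimize $\ell$. We claim that $\ell(\xi)<1$.

Let $\mc{T}$ be the set of triangles with $\xi(\Delta)\ge2\gamma=\frac43$. Two distinct triangles with a common edge $\{i,j\}$ have total weight at most $(\partial\xi)_i+(\partial\xi)_j=2$. Two triangles with exactly one common vertex have total weight at most $\frac52$. Both numbers are less than $\frac83$, so the triangles in $\mc{T}$ are vertex-disjoint. Let $\xi'$ be given by Lemma~\ref{lem:Hall} for $\mc{T}$. If $\ell(\xi)\ge1$, then every ratio attaining the value $\ell(\xi)$ at $\xi$ is less than $1$ at $\xi'$. Hence $\ell((1-\varepsilon)\xi+\varepsilon\xi')<\ell(\xi)$ for small $\varepsilon>0$, a contradiction.

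Replacing $\xi$ by $(1-\varepsilon)\xi+\varepsilon\xi'$ with a small $\varepsilon>0$, we get an element of $Q$ with positive coordinates and $\ell(\xi)<1$. This gives~\eqref{eq:interior} for $|S|\le3$. If $|S|=4$, then some edge leaves $S$, because all components have at least five vertices. Thus $\xi(E(S))<2=3\gamma$.
\end{proof}

The proof of the next statement uses the greedy argument behind Edmonds' description of the forest polytope \cite{Ed71}.

\begin{corollary}\label{cor:good_forest}
For every nonzero $m\in\RR^n$ there is a forest $\Phi\subseteq E$ with $m_e>0$ for all $e\in\Phi$ and $\sum_i m_i<\gamma\sum_{e\in\Phi}m_e$.
\end{corollary}
\begin{proof}
Conditions~\eqref{eq:interior} are open and $\partial$ is surjective. So for small $\varepsilon>0$ there is $\xi$ satisfying~\eqref{eq:interior} with $\partial\xi=\one+\varepsilon m$. Go through the edges with $m_e>0$ in the order of decreasing $m_e$, adding an edge to $\Phi$ unless it closes a cycle. For every $s\ge0$ the set $\Phi\cap E_s$ is then a maximal forest in $E_s=\{e\mid m_e>s\}$. Summing~\eqref{eq:interior} over the connected components of $E_s$ gives $\xi(E_s)\le\gamma|\Phi\cap E_s|$. Hence
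\[
\sum_i m_i<\langle\one+\varepsilon m,m\rangle=\sum_{e}\xi_em_e\le\int_0^\infty\xi(E_s)\,ds\le\gamma\int_0^\infty|\Phi\cap E_s|\,ds=\gamma\sum_{e\in\Phi}m_e. \qedhere
\]
\end{proof}

\subsection{Sufficient graphs}

For odd $p$ it remains to combine the two previous sections. For $p=2$ we apply Lemma~\ref{lem:Cartier} to the symbols produced by Lemma~\ref{lem:identity_two} rather than to the original ones.

\begin{theorem}\label{thm:odd}
Let $p$ be odd. A graph satisfying the conditions of Theorem~\ref{thm:main}.(2) is sufficient.
\end{theorem}
\begin{proof}
Let $a$ be a $\Gamma$-family in $K$ and let $R$ be a geometric valuation ring of $K$. We may assume that $a$ is normalized. Put $m_i=-v(a_i)$. If $m=0$, then all $a_i$ lie in $R$ and $\omega(a)\in\Omega^n_R$. Otherwise Proposition~\ref{prop:forest} and Corollary~\ref{cor:good_forest} give $v(\omega(a))>0$, and $\omega(a)\in\Omega^n_R$ by~\ref{expos:log}.
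\end{proof}

\begin{theorem}\label{thm:two}
Let $p=2$ and $n\ge5$. Then $\mathrm{K}_n$ is sufficient.
\end{theorem}
\begin{proof}
Let $a$ be a $\mathrm{K}_n$-family in $K$, normalized with respect to a geometric valuation ring $R$. If all $a_i$ lie in $R$, then $\omega(a)\in\Omega^n_R$. Otherwise we renumber so that $b:=a_1$ satisfies
\[
v(b)=v(db)=-m<0,\qquad v(da_j)\ge-m\ \text{ for all }j .
\]
We will show that $v(\omega(a))>0$.

By Lemma~\ref{lem:identity_two}.(1), after adding squares to $a_2,\dots,a_n$ we have $a_j=z_j^2b+z_j$ for $j\ge2$. This does not affect the differentials, and
\[
da_j=z_j^2\,db+dz_j .
\]
Suppose that $v(z_j)<0$. Then the first summand has order $2v(z_j)-m$, which is smaller than both $-m$ and $v(dz_j)$. This contradicts $v(da_j)\ge-m$. Hence $z_j\in R$.

Put $y_j=z_j^2+z_j\in R$. Then $dy_j=dz_j$ and
\begin{equation}\label{eq:omega_y}
\omega(a)=db\wedge dy_2\wedge\dots\wedge dy_n .
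\end{equation}
In particular, all $y_j$ are nonzero. Renumber so that $s:=v(y_2)\ge0$ is the least of the $v(y_j)$. If $2s\ge m$, then~\eqref{eq:omega_y} gives $v(\omega(a))\ge-m+(n-1)m/2>0$.

Assume now that $2s<m$. For $j\ge3$ the form
\[
\eta_j=y_2y_j\,db+z_2\,dz_j
\]
lies in $\ker\beta$ by Lemma~\ref{lem:identity_two}.(2), and $v(\eta_j)\ge2s-m$. By Lemma~\ref{lem:Cartier} the form
\[
d\eta_j=d(y_2y_j)\wedge db+dz_2\wedge dz_j
\]
has order at least $s-m/2$. The second summand has order at least $0>s-m/2$, so the same bound holds for the first summand. Dividing by $b$ we get
\[
v\bigl(d(y_2y_j)\wedge\dlog b\bigr)\ge s+m/2 .
\]
Since $v(\dlog b)=0$, Lemma~\ref{lem:transversal} gives $d(y_2y_j)=u_j\dlog b+\nu_j$ with $v(\nu_j)\ge s+m/2$. Thus, modulo the span of $db$ and $dy_2$, the form $dy_j$ equals $\nu_j/y_2$, which has order at least $m/2$. Substituting into~\eqref{eq:omega_y} we obtain
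\[
v(\omega(a))=v\Bigl(db\wedge dy_2\wedge\frac{\nu_3}{y_2}\wedge\dots\wedge\frac{\nu_n}{y_2}\Bigr)\ge-m+s+(n-2)\frac m2\ge(n-4)\frac m2>0. \qedhere
\]
\end{proof}

\section{Ramified families and classifying spaces}

In this part we first show that Theorems~\ref{thm:odd} and~\ref{thm:two} are sharp. We then count edges and pass to the group schemes $G_\Gamma$.

\subsection{Poles along toric divisors}

All our ramified families come from one construction, which reduces the problem to making the symbols tame.

\begin{definition}
Let $w\in\Z^n$ be nonzero. Let $v_w$ be the monomial valuation of $k(x_1,\dots,x_n)$ with $v_w(x_i)=w_i$, and let $R_w$ be its valuation ring. A \textit{$w$-ring} is the local ring $R$ of an \'etale $R_w$-scheme at a point of the closed fiber. It is a geometric valuation ring of its fraction field $L$, and we keep the notation $v_w$ for the extended valuation. A class in $\Br(L)$ is \textit{tame} if it is a sum of classes $\beta(f\dlog g)$ with $f\in R$ and $g\in L^\times$. For example, $\beta(f\,dg)$ is tame whenever $v_w(fg)\ge0$.

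For $f\in R$ the algebra $R[c]/(c^p-c-f)$ is finite \'etale over $R$. So after passing to a larger $w$-ring we can solve the equation $c^p-c=f$ in it. If $v_w(f)>0$, we can do so with $v_w(c)=v_w(f)$, by localizing at the maximal ideal containing $c$.
\end{definition}

\begin{lemma}\label{lem:test}
Let $w\in\Z^n$ be nonzero with $\sum_i w_i\le0$, and let $R$ be a $w$-ring with fraction field $L$. Suppose that $a\in L^n$ satisfies $\omega(a)=\pm dx_1\wedge\dots\wedge dx_n$ and that $\beta(a_i\,da_j)$ is tame for every edge $\{i,j\}$ of $\Gamma$. Then $\Gamma$ is not sufficient.
\end{lemma}
\begin{proof}
The class $\beta(f\dlog g)$ vanishes once $f=c^p-c$. So after enlarging $R$ we may assume that $a$ is a $\Gamma$-family. Dividing $w$ by a positive integer, we may also assume that $w$ is primitive. Choose a basis $t,u_2,\dots,u_n$ of the group of Laurent monomials with $v_w(t)=1$ and $v_w(u_i)=0$. Since $R$ is essentially \'etale over $R_w$, the module $\Omega^n_R$ is generated by $dt\wedge\dlog u_2\wedge\dots\wedge\dlog u_n$. The form $\omega(a)$ equals this generator multiplied by $\pm x_1\cdots x_n/t$, a function of valuation $\sum_i w_i-1<0$.
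\end{proof}

\subsection{Insufficient graphs}

We now choose the weights and the elements $a_i$ in each of the excluded cases.

\begin{theorem}\label{thm:two_sharp}
Let $p=2$ and $n\le4$. Then $\mathrm{K}_n$ is not sufficient.
\end{theorem}
\begin{proof}
We give the construction for $n=4$. For smaller $n$ one omits everything with an index greater than $n$. Put $w=(-2,0,1,1)$ and $b=x_1$. In a suitable $w$-ring we can define successively $\rho_3,\rho_4$, $y_2,y_3,y_4$ and $z_2,z_3,z_4$ by
\[
\rho_j^2+\rho_j=x_j^2b,\qquad y_2=x_2,\quad y_j=x_2\rho_j+x_j\ \ (j=3,4),\qquad z_j^2+z_j=y_j .
\]
Put $a_1=b$ and $a_j=z_j^2b+z_j$ for $j\ge2$. Since $dz_j=dy_j$ and $d\rho_j=x_j^2\,db$, we have $\omega(a)=dx_1\wedge\dots\wedge dx_n$.

By Lemma~\ref{lem:identity_two} we have $\beta(a_j\,db)=0$ and $\beta(a_i\,da_j)=\beta(y_iy_j\,db)+\beta(z_i\,dz_j)$ for $2\le i<j$. The last summand is tame. Using $\rho_j=\rho_j^2+x_j^2b$ and putting $u=x_2(\rho_3x_4+\rho_4x_3)$, we compute
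\begin{align*}
y_2y_j&=(x_2\rho_j)^2+(x_2x_j)^2b+x_2x_j\qquad(j=3,4),\\
y_3y_4&=x_2^2(\rho_3\rho_4+x_3x_4b)^2+u^2b+u+x_3x_4 .
\end{align*}
By Lemma~\ref{lem:trivial} we get $\beta(y_2y_j\,db)=0$ and $\beta(y_3y_4\,db)=\beta(x_3x_4\,db)$. The latter class is tame, because $v_w(x_3x_4b)=0$. Lemma~\ref{lem:test} applies.
\end{proof}

\begin{theorem}\label{thm:odd_sharp}
Let $p$ be odd. A sufficient graph satisfies the conditions of Theorem~\ref{thm:main}.(2).
\end{theorem}
\begin{proof}
For vertices $i\neq j$ put $f_{ij}=x_i^px_j^{p-1}-x_i$, so that $\beta(f_{ij}\,dx_j)=0$ by Lemma~\ref{lem:trivial}. If $p=3$, $w_j=-3$ and $w_i\ge1$, choose a $w$-ring containing a root $c_{ij}$ of $c^3-c=x_jx_i^3$, and put
\[
g_{ij}=x_i^3x_j^2+c_{ij}^3x_j-x_i .
\]
Then $v_w(g_{ij})\ge-3$. By Lemma~\ref{lem:identity_three} we have $\beta(g_{ij}\,dx_j)=0$, and $\beta(g_{ij}\,dg_{lj})=\beta(x_i\,dx_l)$ is tame.

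Both $df_{ij}$ and $dg_{ij}$ equal $-dx_i$ modulo $dx_j$. Below, $f_{ij}$ and $g_{ij}$ are used as $a_i$ only when $a_j=x_j$, so in every case $\omega(a)=\pm dx_1\wedge\dots\wedge dx_n$. A vertex for which nothing is specified is called \textit{neutral} and gets $a_i=x_i$ and $w_i=0$. We go through the possible violations of the conditions.

\textbf{(1)} Put $\delta(T)=p\,d_0(T)+d_1(T)$ if $p\ge5$, and $\delta(T)=3d_0(T)+d_1(T)+\tau(T)$ if $p=3$. Suppose that $\Gamma$ has a vertex of degree at most $1$ or violates the last column of the table. Then there is a possibly empty set $T$ with $\delta(T)\ge p\,|T|$ and $\delta(T)>0$. Define $a$ and $w$ as follows, where degrees and components refer to $\Gamma-T$.
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{l|l|l}
vertices & elements & weights\\
\hline
$i\in T$ & $a_i=x_i$ & $w_i=p$\\
$i$ of degree $0$ & $a_i=x_i$ & $w_i=-p$\\
$i$ of degree $1$, with a neighbor $j$ of degree $\ge2$ & $a_i=f_{ij}$ & $w_i=-1$\\
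a component $\{i,j\}$ & $a_j=x_j$, $a_i=f_{ij}$ & $w_j=-p$, $w_i=p-2$\\
a triangle component $\{i,j,l\}$, if $p=3$ & $a_j=x_j$, $a_i=g_{ij}$, $a_l=g_{lj}$ & $w_j=-3$, $w_i=w_l=1$
\end{tabular}
\end{center}
Then $w\ne0$ and $\sum_iw_i=p\,|T|-\delta(T)\le0$. We have $v_w(a_i)\ge-p$ for all $i$. Hence $v_w(a_ia_j)\ge0$ for every edge that meets $T$ or joins two neutral vertices, and the symbols of these edges are tame. Each remaining edge contains a vertex of degree $1$ in $\Gamma-T$ or, for $p=3$, lies in a triangle component. Its symbol is tame by the first paragraph of the proof.

\textbf{(2)} Suppose that $p=3$ and that $\Gamma$ has a component with $r\le4$ vertices. Choose a vertex $j$ in it and put $a_j=x_j$, $w_j=-3$. For the other vertices $i$ of the component put $a_i=g_{ij}$, $w_i=1$. Then $\sum_iw_i=r-4\le0$ and all the symbols of edges are tame.

\textbf{(3)} Suppose that $p=3$ and that $\{i,j,l\}$ is a triangle in which $i$ and $j$ have degree $2$ in $\Gamma$. Put $(w_j,w_i,w_l)=(-3,1,2)$ and $(a_j,a_i,a_l)=(x_j,g_{ij},g_{lj})$. Since $v_w(x_jx_l^3)=3$, we can choose $c_{lj}$ with $v_w(c_{lj})=3$, and then $v_w(a_l)\ge0$. The weights add up to $0$. The three symbols of the triangle are tame. Every other edge involves only $l$ and neutral vertices, so its symbol is tame as well.

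In all three cases $\Gamma$ is not sufficient by Lemma~\ref{lem:test}.
\end{proof}

\subsection{The minimal number of symbols}

The criterion is easy to check for cycles, and this determines the sparsest sufficient graphs.

\begin{lemma}\label{lem:cycles}
Let $p$ be odd and let $\Gamma$ be a disjoint union of odd cycles, all of length at least $5$ if $p=3$. Then $\Gamma$ is sufficient.
\end{lemma}
\begin{proof}
The conditions in the middle column of the table hold, and $\tau(T)=0$ for $p=3$. A cycle that avoids $T$ contributes nothing to $p\,d_0(T)+d_1(T)$. A cycle that meets $T$ in $t\ge1$ vertices breaks into at most $t$ paths. A path contributes $p$ if it is a single vertex, and $2<p$ otherwise. The total for the cycle is therefore at most $pt$, and equality would force the cycle to have even length $2t$. Now apply Theorem~\ref{thm:odd}.
\end{proof}

\begin{corollary}\label{cor:min}
Let $p\ge5$. There are no sufficient graphs with $n\le2$ vertices, and $\mathrm{K}_4$ is the only one with $4$ vertices. For $n=3$ and $n\ge5$ the least number of edges of a sufficient graph with $n$ vertices is $n$.
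\end{corollary}
\begin{proof}
By Theorem~\ref{thm:odd_sharp} all degrees are at least $2$, so $n\ge3$ and $|E|\ge n$. Equality is attained by the $n$-cycle for odd $n$, and by the disjoint union of a triangle and an $(n-3)$-cycle for even $n\ge6$.

Let $n=4$. If two vertices are not adjacent, then the set $T$ of the other two has $d_0(T)=|T|$, so the graph is not sufficient. For $\mathrm{K}_4$ the number $p\,d_0(T)+d_1(T)$ equals $0,2,p,0$ when $|T|=1,2,3,4$, so Theorem~\ref{thm:odd} applies.
\end{proof}

\subsection{The classifying space of $G_\Gamma$}

Finally, we realize the generic $\Gamma$-family on a model of $BG_\Gamma$, following \cite[Section~4]{EV26}.

\begin{definition}\label{def:group}
Let $\phi\colon\alpha_p^2\to\PGL_p$ be the homomorphism of~\ref{expos:Weyl}. Composing it with the projections to the pairs of factors $(i,j)$, where $i<j$ and $\{i,j\}\in E$, we get a homomorphism $\alpha_p^n\to\PGL_p^E$. Put
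\[
G_\Gamma:=\alpha_p^n\times_{\PGL_p^E}\SL_p^E,\qquad H:=\Ga^n\times\SL_p^E,\qquad X_\Gamma:=H/G_\Gamma .
\]
The group scheme $G_\Gamma$ is a central extension of $\alpha_p^n$ by $\mu_p^E$, so it is finite and connected of order $p^{n+|E|}$. Its Frobenius factors through a homomorphism $\alpha_p^n\to\mu_p^E$, which is necessarily trivial. Hence $G_\Gamma$ has height one.
\end{definition}

\begin{proposition}\label{prop:model}
The variety $X_\Gamma$ is stably birational to $BG_\Gamma$. The coordinates of the projection $X_\Gamma\to\Ga^n/\alpha_p^n\cong\mathbb{A}^n$ form a $\Gamma$-family $a$ in $k(X_\Gamma)$, and $\omega(a)$ is unramified if and only if $\Gamma$ is sufficient.
\end{proposition}
\begin{proof}
Let $U$ be a generically free representation of $G_\Gamma$. The quotient $(U\times H)/G_\Gamma$ is a vector bundle over $X_\Gamma$, and over the generic point of $U/G_\Gamma$ it is an $H$-torsor. The group $H$ is rational and has no nontrivial torsors over fields. This proves the first claim.

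We have $X_\Gamma=(\Ga^n\times\PGL_p^E)/\alpha_p^n$. So the generic fiber $Y$ of $X_\Gamma\to\mathbb{A}^n$ is the $\PGL_p^E$-torsor over $k(a)$ induced from the $\alpha_p^n$-torsor with the class $(a_1,\dots,a_n)$. By~\ref{expos:Weyl}, it is trivial over an extension of $k(a)$ exactly when all the symbols $\beta(a_i\,da_j)$, $\{i,j\}\in E$, vanish there. This holds over its function field $k(X_\Gamma)$. Since $Y$ is smooth, $k(X_\Gamma)$ is separable over $k(a)$, so $\omega(a)\neq0$. Thus $a$ is a $\Gamma$-family.

If $\Gamma$ is sufficient, then $\omega(a)$ is unramified by definition. Conversely, suppose that $\omega(a)$ is unramified, and let $a'$ be a $\Gamma$-family in a function field $L$. The $a'_i$ are algebraically independent, so they define an embedding $k(a)\subseteq L$, and $Y_L\cong\PGL^E_{p,L}$. Hence $k(X_\Gamma)$ embeds into a purely transcendental extension $L'$ of $L$, and $\omega(a')$ is unramified on $L'$ by~\ref{expos:unramified}. Let $R$ be a geometric valuation ring of $L$ and let $R'$ be its Gauss extension to $L'$. A basis of $\Omega^1_R$ extends to a basis of $\Omega^1_{R'}$, so $\omega(a')\in\Omega^n_{R'}\cap\Omega^n_L=\Omega^n_R$.
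\end{proof}

\begin{theorem}\label{thm:noether}
Suppose that $\Gamma$ has a sufficient subgraph. Then for every generically free representation $U$ of $G_\Gamma$ the quotient $U/G_\Gamma$ is neither separably unirational nor retract rational. The assumption holds if $p=2$ and $\Gamma$ contains $\mathrm{K}_5$, if $p=3$ and $\Gamma$ contains an odd cycle of length at least $5$, and if $p\ge5$ and $\Gamma$ is not bipartite.
\end{theorem}
\begin{proof}
Let $\Gamma'\subseteq\Gamma$ be a sufficient subgraph. The elements $a_i\in k(X_\Gamma)$ indexed by its vertices form a $\Gamma'$-family, so $k(X_\Gamma)$ carries a nonzero unramified form of positive degree. By~\ref{expos:unramified}, the variety $X_\Gamma$ is not separably unirational. Separable unirationality is a stable birational invariant and follows from retract rationality, so the first claim follows from Proposition~\ref{prop:model}. The second one follows from Theorem~\ref{thm:two} and Lemma~\ref{lem:cycles}.
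\end{proof}

\appendix
\section{Recollection on differential forms in characteristic $p$}\label{sec:appendix}

\subsection{Unramified forms and the logarithmic order}

\begin{expos}\label{expos:unramified}
Let $K$ be a function field. A \textit{geometric valuation ring} of $K$ is the local ring of a prime divisor on a normal model of $K$. A form in $\Omega^j_K$ is \textit{unramified} if it lies in $\Omega^j_R$ for every such ring $R$. We use the following facts.
\begin{itemize}\itemsep0pt
\item \cite[Lemma~2.3]{EV26} An unramified form stays unramified under any extension of function fields.
\item \cite[Lemma~2.4]{EV26} If $K$ carries a nonzero unramified form of positive degree, then $K$ is not separably unirational over $k$.
\end{itemize}
\end{expos}

\begin{expos}\label{expos:log}
Let $R$ be a geometric valuation ring of $K$ with the normalized valuation $v$. Let $t_1$ be a uniformizer and let $t_2,\dots,t_N\in R$ lift a $p$-basis of the residue field. By \cite[Lemma~2.8, Corollary~2.8.1 and Lemma~2.9]{EV26}, the forms $dt_i$ are a basis of $\Omega^1_R$, every $f\in K$ has a unique expansion
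\[
f=\sum_{I\in\{0,\dots,p-1\}^N}f_I^p\,t^I,\qquad f_I\in K,
\]
and $v(f)=\min_I v(f_I^pt^I)$. We put $\pi(f)=f_0^p$, so that $v(\pi(f))\ge v(f)$. We have $df=\sum_i\theta_i(f)\dlog t_i$, where $\theta_i(f)=\sum_I I_if_I^pt^I$. Note that $\pi\circ\theta_i=0$.

The \textit{order} $v(\eta)$ of a form $\eta\in\Omega^j_K$ is the least valuation of its coefficients in the basis $\dlog t_{i_1}\wedge\dots\wedge\dlog t_{i_j}$. The above formulae give
\[
v(\eta\wedge\eta')\ge v(\eta)+v(\eta'),\qquad v(d\eta)\ge v(\eta).
\]
If $v(\eta)>0$, then $\eta\in\Omega^j_R$.
\end{expos}

\begin{lemma}[{\cite[Lemma~2.13]{EV26}}]\label{lem:normalize}
For $f\in K$ one has $v(df)=v(f-\pi(f))$.
\end{lemma}
\begin{proof}
Every term $f_I^pt^I$ with $I\neq0$ occurs in some $\theta_i(f)$ with a coefficient in $\FF_p^\times$, and no other terms occur.
\end{proof}

\subsection{The differential symbol}

\begin{expos}\label{expos:symbol}
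There is a homomorphism $\beta\colon\Omega^1_K\to\Br(K)$ sending $f\dlog g$ to the class of the cyclic algebra $[f,g)$ of degree $p$. It kills exact forms and the forms $(f^p-f)\dlog g$. Conversely, for a $p$-basis $t_1,\dots,t_N$ of $K$, every element of $\ker\beta$ can be written as
\[
\sum_{i=1}^N(f_i^p-f_i)\dlog t_i+dh,\qquad f_i,h\in K .
\]
This is a theorem of Kato, see \cite[Theorem~9.2.4 and Proposition~9.2.5]{GS}.
\end{expos}

\begin{lemma}[{\cite[Lemma~3.1]{EV26}}]\label{lem:Cartier}
Let $\eta\in\ker\beta$ and $m\ge0$. If $v(\eta)\ge-m$, then $v(d\eta)\ge-m/p$.
\end{lemma}
\begin{proof}
We reproduce the argument to make clear that it is valid for all $p$. Write $\eta$ as in~\ref{expos:symbol}, using the $p$-basis of~\ref{expos:log}. The coefficient of $\dlog t_i$ is $g_i=f_i^p-f_i+\theta_i(h)$, and $\pi(g_i)=f_i^p-\pi(f_i)$. If $v(f_i)<0$, then $p\,v(f_i)=v(\pi(g_i))\ge v(g_i)\ge-m$. So $v(f_i)\ge-m/p$ in all cases, and it remains to note that $d\eta=-\sum_i df_i\wedge\dlog t_i$.
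\end{proof}

\begin{expos}\label{expos:Weyl}
For $a,b\in K$ the Weyl algebra
\[
W(a,b)=K\langle X,D\rangle/(DX-XD-1,\;X^p+a,\;D^p-b)
\]
is central simple of degree $p$, and its class is $\beta(a\,db)$ \cite[Lemma~4.5]{EV26}. The substitutions $X\mapsto X+r$, $D\mapsto D-s$ with $r^p=s^p=0$ act on $W(0,0)\cong M_p$ and define a homomorphism $\phi\colon\alpha_p^2\to\PGL_p$ over $\FF_p$. The induced map $(K/K^p)^2=H^1(K,\alpha_p^2)\to H^1(K,\PGL_p)$ sends $(a,b)$ to $W(a,b)$ \cite[Theorem~4.2]{EV26}. Indeed, the same substitutions with $r^p=a$ and $s^p=b$ give an equivariant map from the $\alpha_p^2$-torsor of $(a,b)$ to the scheme of isomorphisms $W(0,0)\to W(a,b)$. No restriction on $p$ is needed here.
\end{expos}

\begin{thebibliography}{EV26}

\bibitem[Bo87]{Bo87} F.~Bogomolov, \textit{The Brauer group of quotient spaces of linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), 485--516.

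\bibitem[Ed71]{Ed71} J.~Edmonds, \textit{Matroids and the greedy algorithm}, Math. Programming \textbf{1} (1971), 127--136.

\bibitem[EV26]{EV26} B.~Erol, D.~Valloni, \textit{Unramified differential forms and the Noether problem in positive characteristic}, arXiv:2612.37591.

\bibitem[GS]{GS} P.~Gille, T.~Szamuely, \textit{Central simple algebras and Galois cohomology}, Cambridge Studies in Advanced Mathematics, Cambridge University Press.

\bibitem[Ko95]{Ko95} J.~Koll\'ar, \textit{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

\bibitem[Me17]{Me17} A.~Merkurjev, \textit{Invariants of algebraic groups and retract rationality of classifying spaces}, in: Algebraic groups: structure and actions, Proc. Sympos. Pure Math. \textbf{94}, Amer. Math. Soc., 2017, 277--294.

\bibitem[Ro70]{Ro70} R.~T.~Rockafellar, \textit{Convex analysis}, Princeton University Press, 1970.

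\bibitem[Sa84]{Sa84} D.~Saltman, \textit{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\end{thebibliography}

\end{document}
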